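\documentclass[english]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Cplus}{($\mathrm{C}^+$)}

\title{Quasi-projective covers of projective manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

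\begin{document}

\begin{abstract}
We study \'etale covers of infinite degree, Galois or not, which are biholomorphic to quasi-projective varieties. We show that such a cover of a projective manifold is virtually a torsor under a local system of lattices, and that it comes from a family of fibre bundles over abelian varieties. In particular a projective manifold with nef canonical bundle has an infinite quasi-projective cover if and only if it is finitely covered by an abelian scheme of positive relative dimension. Families are needed even for Galois covers: we construct a threefold which gives a negative answer to a question of Claudon, H\"oring and Koll\'ar.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

By Riemann's existence theorem a finite \'etale cover of a projective manifold is algebraic. A covering map of infinite degree is always transcendental, but its source may still be an algebraic variety, as the exponential map of an abelian variety shows. Which infinite covers have this property? For universal covers the problem goes back to Iitaka. It was studied by Nakayama \cite{Nak99}, solved for threefolds by Claudon and H\"oring \cite{CH10}, and reduced to the abundance conjecture by Claudon, H\"oring and Koll\'ar \cite{CHK13}. The recent proof of Campana's abelianity conjecture \cite{OAI26a} completes this case.

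\begin{theorem} \cite{CHK13, CH13, OAI26a} \label{theoremuniversal}
If the universal cover of a projective manifold $X$ is quasi-projective, then a finite \'etale cover of $X$ is a fibre bundle over an abelian variety, with simply connected fibre.
\end{theorem}

It is also known that the group of a compactifiable Galois cover is almost abelian \cite[Prop.1.4]{CH13}, \cite{OAI26a}, and semialgebraic universal covers have been classified \cite{KP12, OAI26b}. All these results concern Galois covers. In this paper we make no assumption on the subgroup $\pi_1(U) \subset \pi_1(X)$.

\medskip
\noindent{\bf Hypothesis (C).} {\em $X$ is a compact K\"ahler manifold, $p: U \to X$ is a connected \'etale cover of infinite degree, and $U$ is biholomorphic to a Zariski open subset of a compact complex manifold $\overline U$.

The cover satisfies {\bf Hypothesis \Cplus} if moreover $X$ and $\overline U$ are projective.}
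\medskip

For curves nothing new happens, since $X$ has to be elliptic. In higher dimension every abelian scheme $X \to Z$ over a projective manifold is covered by the vector bundle $\Lie(X/Z)$. For a Kuga family of abelian surfaces over a compact Shimura curve, the monodromy group of this cover contains a surface group. Its Galois closure is the product of a disc with $\C^2$, which cannot be compactified. So the problem does not reduce to the Galois case.

The Galois case itself is richer than expected. According to \cite[Cor.1.5]{CHK13}, a quasi-projective Galois cover should be pulled back from an abelian variety over which a finite cover of $X$ is a fibre bundle. The authors ask in \cite[1.7]{CHK13} whether the analogous description holds for all quasi-projective $X$. Our first result answers this question negatively, and shows that the description has to be amended even for projective $X$. It does not affect Theorem \ref{theoremuniversal}.

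\begin{theorem} \label{theoremexample}
There exists a smooth projective threefold $X$ with a quasi-projective Galois cover of group $\Z^{\oplus 2}$, such that no finite \'etale cover of $X$ is a fibre bundle over an abelian variety of positive dimension.
\end{theorem}

We turn to the positive results. Under the weak hypothesis the monodromy is virtually affine.

\begin{theorem} \label{theoremmonodromy}
Let $p: U \to X$ satisfy (C). Then $p$ factors through a finite \'etale cover $X' \to X$ such that $U \to X'$ is a torsor under a local system of free abelian groups of rank at most $2 \dim X$.
\end{theorem}

In the projective case Theorem \ref{theoremuniversal} has the following counterpart for arbitrary covers.

\begin{theorem} \label{theoremmain}
Let $p: U \to X$ satisfy \Cplus. Then (up to finite \'etale cover) $X$ has an almost holomorphic fibration whose general fibre $G$ has the following properties:
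\begin{enumerate}[(1)]
\item $G$ is a fibre bundle over an abelian variety $B$ of positive dimension;
\item $p^{-1}(G) \simeq G \times_B \tilde B$, where $\tilde B \to B$ is an \'etale cover with finitely many connected components.
\end{enumerate}
\end{theorem}

If $X$ is not uniruled, these abelian varieties never degenerate.

\begin{theorem} \label{theoremminimal}
Let $p: U \to X$ satisfy \Cplus, and suppose that $X$ is not uniruled. Then a finite \'etale cover of $X$ is birational to an abelian scheme over a projective manifold. If $K_X$ is nef, it is isomorphic to such an abelian scheme. The fundamental group of a fibre of the abelian scheme has finitely many orbits on a fibre of $p$.
\end{theorem}

Together with the example above this gives a characterisation.

\begin{corollary}
A projective manifold with nef canonical bundle has a quasi-projective \'etale cover of infinite degree if and only if one of its finite \'etale covers is an abelian scheme of positive relative dimension.
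\end{corollary}

\subsection{Outline of the paper}

In Section \ref{sectionC} we restrict the cover to a fibre $F$ of Campana's core. The orbifold Kobayashi--Ochiai theorem shows that $\pi_1(F)$ is almost transitive on the sheets, and the abelianity theorem then gives Theorem \ref{theoremmonodromy}. This is the only place where we use the preprint \cite{OAI26a}. Theorem \ref{theoremexample} is independent of it.

We are thus led to abelian covers of manifolds fibred over an abelian variety $A$, which is the main part of the paper. As in \cite[Lemma 4.1]{CH10} and \cite{CHK13}, a space of compact subvarieties transfers the algebraic structure from the cover to the base. For the universal cover of $A$, no proper non-empty subvariety of $A$ has an algebraic inverse image, so the fibration cannot degenerate. For other covers such subvarieties do exist. We show that the minimal ones are translates of abelian subvarieties, and that each of them stabilises all the irreducible ones that it meets. This produces the abelian variety $B$, although its general translate need not have an algebraic inverse image. Deligne's semisimplicity theorem then allows us to let $F$ vary. Theorem \ref{theoremexample} is proved in Section \ref{sectionexample} with a variant of Serre's Stein surface \cite[VI.3.2]{Har70}.

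Let us point out one limit of these results. We do not give a necessary and sufficient condition for a given subgroup of $\pi_1(X)$ to define a quasi-projective cover. By Remark \ref{remarknoconverse}, such a condition cannot depend only on the restriction of the cover to the fibres $G$.

\section{Notation and basic results}

Manifolds are connected, and a fibre bundle is locally trivial in the analytic topology. A complex manifold is called quasi-projective if it is biholomorphic to a quasi-projective variety. We then fix one such algebraic structure. Deck transformations are not supposed to preserve it. A meromorphic fibration is almost holomorphic if it is holomorphic and proper, with connected fibres, between dense Zariski open subsets. A point is very general if it lies outside a countable union of proper closed analytic subsets.

The words \emph{up to finite \'etale cover} mean that we replace $X$ by a finite \'etale cover $X_1$, and $U$ by a connected component of $U \times_X X_1$. By Riemann's existence theorem this preserves \Cplus.

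We use two elementary facts without comment. The Euclidean and Zariski closures of a constructible set coincide. A complex variety which is a countable union of constructible subsets is the union of finitely many of them.

\subsection{Special manifolds and the core}

We refer to \cite{Cam04} for the definition of special manifolds. Only the following properties will be needed.

\begin{theorem} \cite{Cam04, CamC} \label{theoremcore}
Let $X$ be a compact K\"ahler manifold.
\begin{enumerate}[(1)]
\item There exists an almost holomorphic fibration $c: X \dashrightarrow C$, called the core, whose very general fibre is special. If $X$ is of general type, $c$ is the identity.
\item Let $V$ be a dense Zariski open subset of a complex manifold $\overline V$, and let $g: V \dashrightarrow X$ be a meromorphic map which is a submersion at some point. Then $c \circ g$ extends meromorphically to $\overline V$.
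\item If $X$ is special, then so are its finite \'etale covers, and its Albanese map is surjective with connected fibres.
\end{enumerate}
\end{theorem}

The second statement is \cite[Thm.8.2]{Cam04}. For $X$ of general type it is due to Kobayashi and Ochiai \cite[Thm.2]{KO75}.

\begin{theorem} \cite[Thm.1.1]{OAI26a} \label{theoremabelianity}
The fundamental group of a special compact K\"ahler manifold has an abelian subgroup of finite index.
\end{theorem}

In dimension at most three this was proved in \cite{CC14}.

\subsection{Isomorphism classes in a family}

In the next lemma the polarisation is only a topological datum, so it can be pulled back by a transcendental map. Constructibility statements of this kind are also used in \cite{CHK13, KP12}.

\begin{lemma} \label{lemmaconstructible}
Let $\pi: \mathcal X \to S$ be a smooth projective morphism with connected fibres onto a quasi-projective variety. Let $h$ be a section of $R^2 \pi_* \Z$ such that every $h_s$ is the class of an ample line bundle. Then the pairs $(s,s')$ with $(\mathcal X_s, h_s) \simeq (\mathcal X_{s'}, h_{s'})$ form a constructible subset of $S \times S$.
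\end{lemma}

\begin{proof}
The relative Picard scheme has countably many connected components, each of finite type, and the first Chern class is locally constant on it. The components with class $h$ cover $S$, so finitely many of them do. After a surjective base change of finite type we can therefore suppose that $h$ is the class of a relatively ample line bundle $L$.

The graph of an isomorphism $\mathcal X_s \to \mathcal X_{s'}$ preserving $h$ has Hilbert polynomial $k \mapsto \chi(\mathcal X_s, L^{\otimes 2k})$ with respect to $L \boxtimes L$. Preserving $h$ is an open and closed condition on isomorphisms. So these graphs form a quasi-projective scheme over $S \times S$, and we conclude by Chevalley's theorem.
\end{proof}

\section{Covers satisfying (C)} \label{sectionC}

\subsection{Restriction to the fibres of the core}

The following argument is that of \cite[Cor.2.9]{CH10}. It does not involve deck transformations.

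\begin{lemma} \label{lemmacorefibre}
Let $p: U \to X$ satisfy (C), and let $F$ be a general fibre of the core of $X$. Then $p^{-1}(F)$ has finitely many connected components. Under \Cplus\ they are quasi-projective.
\end{lemma}

\begin{proof}
By Theorem \ref{theoremcore}(2) the map $c \circ p$ extends to a meromorphic map $\overline U \dashrightarrow C$. Let $I \subset \overline U$ be its indeterminacy locus, and let $\overline F \subset \overline U$ be the image of the fibre of its graph over the point $c(F)$. Since $c$ is almost holomorphic, we have $p^{-1}(F) = (\overline F \cap U) \setminus I$. This is a Zariski open subset of the compact analytic set $\overline F$.
\end{proof}

\subsection{Proof of Theorem \ref{theoremmonodromy}}

Let $F$ be a very general fibre of the core. Set $\Gamma = \pi_1(X)$ and $H = \pi_1(U)$, and let $N \subset \Gamma$ be the image of $\pi_1(F)$. The core is a smooth proper fibration on a Zariski open subset of $X$, whose fundamental group surjects onto $\Gamma$. Hence $N$ is normal. By Lemma \ref{lemmacorefibre} it has finitely many orbits on $\Gamma/H$.

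The group $N$ is finitely generated, so by Theorem \ref{theoremabelianity} it has a characteristic abelian subgroup $N_0$ of finite index. Replacing $N_0$ by $mN_0$ for a suitable $m>0$, we can suppose that
$$
\Lambda := N_0/(N_0 \cap H)
$$
is torsion free. The normal subgroup $N_0$ of $\Gamma$ still has finitely many orbits on $\Gamma/H$, so $\Gamma' := N_0 H$ has finite index in $\Gamma$. Let $X' \to X$ be the corresponding cover.

The fibre of $U \to X'$ is $\Gamma'/H \simeq \Lambda$. On this set $N_0$ acts by translations, and $H$ acts by conjugation, hence linearly. Thus $\Gamma'$ acts by affine maps. In other words $U \to X'$ is a torsor under the local system given by the linear part $\Gamma' \to \mathrm{GL}(\Lambda)$. We also denote this local system by $\Lambda$.

Let $X'' \to X'$ be the cover defined by the kernel $\Gamma''$ of $\Gamma' \to \mathrm{GL}(\Lambda/3\Lambda)$, and let $F'' \subset X''$ be a component of the inverse image of $F$. The group $N \cap \Gamma''$ contains $N_0$ with finite index, so its image in $\mathrm{GL}(\Lambda)$ is finite. By Minkowski's lemma this image is trivial. Therefore $\pi_1(F'')$ acts on the fibre by translations, through a surjection onto $\Lambda$. The manifold $F''$ is special, so its Albanese map is onto. We obtain
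$$
\mathrm{rk}\, \Lambda \leq 2 q(F'') \leq 2 \dim X. \qquad \square
$$

For later use we record what has been proved about $X''$. The fibration below is the Stein factorisation of $X'' \to X \dashrightarrow C$.

\begin{corollary} \label{corollaryreduction}
Let $p: U \to X$ satisfy \Cplus. Then (up to finite \'etale cover) $U$ is a torsor under a local system of lattices $\Lambda$, and there is an almost holomorphic fibration $\varphi: X \dashrightarrow C$ whose very general fibre $F$ has the following properties. It is special, $\Lambda$ is constant on $F$, and $p^{-1}(F)$ is the connected Galois cover defined by a surjection $\pi_1(F) \to \Lambda$. Moreover $p^{-1}(F)$ is quasi-projective. $\square$
\end{corollary}

\section{Covers satisfying \Cplus}

\subsection{Fibrations over an abelian variety} \label{subsectionsetup}

In this paragraph and the next we consider the following situation. We are given a projective manifold $F$ with an ample class $h$, a surjective morphism $a: F \to A$ with connected fibres onto an abelian variety, and a connected \'etale cover $\tilde A \to A$ with group $\Lambda$. We suppose that
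$$
V := F \times_A \tilde A
$$
is quasi-projective. The cover $\tilde A$ is allowed to contain compact subvarieties. Our goal is the following statement.

\begin{proposition} \label{propositionfibre}
There exists an abelian subvariety $B \subset A$ such that $\pi_1(B) \to \Lambda$ has finite cokernel and, for general $z \in A$, the morphism $a$ is smooth over $B+z$, with pairwise isomorphic polarised fibres.
\end{proposition}

If $\tilde A$ is the universal cover, then necessarily $B=A$, and we recover the bundle theorem of \cite{CHK13} in this setting. We begin by passing from $F$ to a modification of $A$.

\begin{lemma} \label{lemmahilbert}
There exists a birational morphism $\mu: A' \to A$ from a projective manifold such that $Q := A' \times_A \tilde A$ is quasi-projective and carries an algebraic flat family of projective subschemes of $V$. As an analytic family it is $\Lambda$-equivariant. The member at $q \in Q$ is supported in the fibre of $V \to \tilde A$ over the image of $q$, and it equals this fibre over a dense open subset of $A$.
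\end{lemma}

\begin{proof}
Let $A^* \subset A$ be the open set over which $a$ is smooth. The fibres over $A^*$ are connected, with trivial normal bundle of rank $\dim A$. So $A^*$ is an open subset of the Hilbert scheme of $F$. Its closure $A_1$ is an irreducible component, which we endow with its reduced structure. Every subscheme parametrised by $A_1$ is a limit of fibres, so it is supported in one fibre of $a$. This defines a continuous map $A_1 \to A$.

Each fibre of $a$ has a neighbourhood over which $V \to F$ is trivial. Hence the \'etale cover $Q_1 := A_1 \times_A \tilde A$ of $A_1$ is the closure, in the Douady space of $V$, of the set of fibres lying over $A^*$. This set is a connected manifold, open in the Douady space. So $Q_1$ is an irreducible component of the Douady space.

If $\overline V$ is a projective compactification of $V$, the Douady space of $V$ is the Zariski open subset of the Hilbert scheme of $\overline V$ formed by the subschemes contained in $V$. Thus $Q_1$ is quasi-projective and its universal family is algebraic.

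Let $A' \to A_1$ and $Q \to Q_1$ be the canonical resolutions \cite{BM97}. They are projective algebraic morphisms, and they commute with local analytic isomorphisms. So $Q$ is quasi-projective and $Q = A' \times_A \tilde A$. We pull back the universal family to $Q$.
\end{proof}

The next lemma lets us treat $\tilde A$ as if it were an algebraic variety. The first step of its proof is the independence argument of \cite[Lemma 2.12]{CH10}.

\begin{lemma} \label{lemmarelation}
The equivalence relation $R := Q \times_{\tilde A} Q$ is Zariski closed in $Q \times Q$.
\end{lemma}

\begin{proof}
Locally over $\tilde A$, the map $\tilde \mu: Q \to \tilde A$ is isomorphic to $\mu$. By the negativity lemma, an exceptional divisor with degree zero on all contracted curves is zero. So the prime $\tilde \mu$-exceptional divisors have linearly independent classes in $H^2(Q, \Q)$. Since $Q$ is quasi-projective, there are only finitely many of them, say $E_1, \ldots, E_r$. Each is preserved by a subgroup $\Lambda' \subset \Lambda$ of finite index, which we choose independent of $i$.

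Let $L$ be an ample line bundle on a projective compactification $\overline Q$. As $\tilde A$ is smooth, $M := (\tilde \mu_* (L|_Q))^{**}$ is a holomorphic line bundle, and
$$
L|_Q \simeq \tilde \mu^* M \otimes \sO_Q\Big(\sum c_i E_i\Big)
$$
for some integers $c_i$. The divisor $\sum c_i E_i$ descends to the projective manifold $Q/\Lambda'$.

The fibres of $Q/\Lambda' \to \tilde A/\Lambda'$ are connected and form a bounded family. So two distinct points of one fibre are joined, inside that fibre, by a connected curve of bounded degree. These curves lift isomorphically to $Q$, and by the formula above the lifts have $L$-degree at most some constant $d$.

The connected one-cycles of $L$-degree at most $d$ supported in $Q$ form a locally closed subset of the Chow variety of $\overline Q$, of finite type. Such a cycle is contracted by $\tilde \mu$ if and only if the pull-back of an ample class of $A$ has degree zero on it. This is a topological condition, so it selects a union of connected components. Hence $R$, which consists of the diagonal and of the pairs of points on these cycles, is constructible. It is also closed in the Euclidean topology.
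\end{proof}

\subsection{Bi-algebraic subsets}

\begin{definition}
A Zariski closed subset $Z \subset A$ is \emph{bi-algebraic} if its inverse image in $Q$ is Zariski closed.
\end{definition}

Finite unions and intersections of bi-algebraic sets are bi-algebraic.

\begin{lemma} \label{lemmabialgebraic}
\
\begin{enumerate}[(1)]
\item If $W \subset Q$ is constructible and $\Lambda$-invariant, the closure of its image in $A$ is bi-algebraic.
\item The irreducible components of a bi-algebraic set are bi-algebraic.
\item Let $Z$ be irreducible and bi-algebraic, and let $B_Z$ be the identity component of its stabiliser in $A$. Then $B_Z + z$ is bi-algebraic for every $z \in Z$.
\item If a translate of an abelian subvariety $B$ is bi-algebraic, then $\pi_1(B) \to \Lambda$ has finite cokernel.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The closure $\overline W$ is Zariski closed and invariant. So it descends to an analytic subset of $A'$, whose image $Z \subset A$ is the closure in question. The inverse image of $Z$ in $Q$ is the $R$-saturation of $\overline W$. It is closed, and it is constructible by Lemma \ref{lemmarelation}.

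(2) Let $Z$ be a component of a bi-algebraic set $Z'$. Choose an irreducible component of $\mu^{-1}(Z')$ mapping onto $Z$, and let $W$ be its inverse image in $Q$. Then $W$ is a union of irreducible components of the inverse image of $Z'$, so it is Zariski closed. Now apply (1).

(3) We can suppose that $Z/B_Z$ is not a point. It is then of general type by Ueno's theorem \cite[Thm.10.9]{Uen75}. Take $W$ as in (2). It has finitely many irreducible components, and each of them maps holomorphically onto $Z/B_Z$. We apply Theorem \ref{theoremcore}(2) to smooth models and find that these maps are rational. So the graph of $W \to Z/B_Z$ is algebraic, and all its fibres are Zariski closed. These fibres are $\Lambda$-invariant, and their images in $A$ are the sets $B_Z+z$. We conclude by (1).

(4) The inverse image of the translate in $Q$ has finitely many connected components. The same then holds in $\tilde A$, where the components are indexed by the cokernel.
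\end{proof}

\begin{lemma} \label{lemmaminimal}
A minimal non-empty bi-algebraic set is a translate $B+z_0$ of an abelian subvariety. Every irreducible bi-algebraic set which meets $B+z_0$ is invariant under $B$.
\end{lemma}

\begin{proof}
The first assertion follows from Lemma \ref{lemmabialgebraic}(2) and (3). Let $Z$ be irreducible and bi-algebraic, and let $z \in Z \cap (B+z_0)$. The set $(B_Z+z) \cap (B+z_0)$ is bi-algebraic and non-empty. By minimality it equals $B+z_0$, so $B \subset B_Z$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propositionfibre}]
The exceptional locus of $Q \to \tilde A$ is constructible by Lemma \ref{lemmarelation}. So is the locus of singular members of the family of Lemma \ref{lemmahilbert}. Both are $\Lambda$-invariant, so the closure of their images is a bi-algebraic set $\Delta \subsetneq A$. Set $A^0 = A \setminus \Delta$.

Over $A^0$ the total space of the family maps properly and injectively to the corresponding open subset of $V$, with dense image. So this map is an isomorphism. Thus $a$ is smooth over $A^0$, and its fibres form an algebraic family over the inverse image of $A^0$ in $Q$.

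For $z \in A^0$, let $I(z) \subset A^0$ be the set of points whose polarised fibre is isomorphic to the one over $z$. We apply Lemma \ref{lemmaconstructible} twice, once over $A^0$ and once over its inverse image in $Q$. This shows that $I(z)$ is constructible in $A$, and that its inverse image is constructible in $Q$. By the same lemma, for every abelian subvariety $B$ the set
$$
\Sigma_B := \{ z \in A^0 \ | \ B+z \subset I(z) \}
$$
is constructible. Let us call $B$ admissible if $\pi_1(B) \to \Lambda$ has finite cokernel. We claim that every $z \in A^0$ lies in the closure of $\Sigma_B$ for some admissible $B$. Since $A$ has only countably many abelian subvarieties, one of these sets $\Sigma_B$ is then dense, which proves the proposition.

\smallskip
{\em Proof of the claim.} Let $Z$ be the smallest bi-algebraic set containing $z$. By Lemma \ref{lemmabialgebraic}(2) and (3) it is a translate of an abelian subvariety. By Lemma \ref{lemmabialgebraic}(1) the closure of $I(z) \cap Z$ is bi-algebraic, so it equals $Z$. As $I(z)$ is constructible, the closure $Z'$ of $Z \setminus I(z)$ is a proper subset of $Z$. It is bi-algebraic, again by Lemma \ref{lemmabialgebraic}(1).

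Choose a minimal non-empty bi-algebraic subset $B+z_0$ of $Z$. Then $B$ is admissible by Lemma \ref{lemmabialgebraic}(4), and it acts on $Z$. By Lemma \ref{lemmaminimal}, an irreducible component of $Z'$ is either disjoint from $B+z_0$ or invariant under $B$. In neither case does it map onto $Z/B$. Thus the general translate of $B$ in $Z$ is contained in $I(z)$. So $\Sigma_B \cap Z$ is dense in $Z$, and its closure contains $z$.
\end{proof}

\subsection{Proof of Theorem \ref{theoremmain}} \label{subsectionmain}

We place ourselves in the situation of Corollary \ref{corollaryreduction}. Choose a dense Zariski open subset $C^0 \subset C$ over which $\varphi$ is a smooth projective morphism $X^0 \to C^0$ of manifolds. We shrink $C^0$ whenever necessary. Since $\Lambda$ is constant on the fibres, it descends to $C^0$. Let $\HH$ be the local system on $C^0$ with fibres $H_1(F_t, \Z)/\mathrm{torsion}$. The covers $p^{-1}(F_t) \to F_t$ define a surjection of local systems $\HH \to \Lambda$.

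\smallskip
{\em Step 1. An abelian scheme.} By Deligne's theorems \cite[4.1.2, 4.2.6]{Del71}, the local system $\HH_\Q$ is semisimple and its endomorphism algebra carries a Hodge structure, compatible with the one on each fibre. The circle defining this Hodge structure acts by algebra automorphisms. It is connected, so it fixes the central idempotents. Hence the isotypic components of $\HH_\Q$ are subvariations of Hodge structure.

Let $\VV$ be the torsion free quotient of $\HH$ obtained by killing the isotypic components which do not occur in $\Lambda_\Q$. It is the homology of an abelian scheme $\sA \to C^0$, and $\HH \to \Lambda$ factors through $\VV$. The Albanese map of the generic fibre of $\varphi$ induces a morphism
$$
a: X^0 \to \sT
$$
to a torsor $\sT \to C^0$ under $\sA$. For very general $t$, the map $a_t: F_t \to \sT_t$ is surjective with connected fibres by Theorem \ref{theoremcore}(3). Moreover $p^{-1}(F_t)$ is pulled back from a connected cover of $\sT_t$. This is the situation of \S\ref{subsectionsetup}.

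Every simple factor of $\VV_\Q$ is a summand of $\Lambda_\Q$. So the monodromy representation of $\VV$ factors through the monodromy group of $\Lambda$, which is a quotient of $\pi_1(X)$. In particular $\varphi^* \VV$ extends to a local system on $X$. A finite index subgroup of this monodromy group defines a finite \'etale cover of $X$, whose restriction to $X^0$ is pulled back from $C^0$. Passing to such a cover, we can suppose that the monodromy group of $\VV$ has connected Zariski closure and acts trivially on $\VV/3\VV$.

\smallskip
{\em Step 2. Choice of a subscheme.} For very general $t$, every endomorphism of $\sA_t$ comes from the geometric generic fibre, so it has a finite orbit under the monodromy. By connectedness it is invariant, so it extends to $\sA$. Thus every abelian subvariety of $\sA_t$, being the image of an endomorphism, is the fibre of an abelian subscheme $\sB \subset \sA$. There are countably many such subschemes. We consider those for which $H_1(\sB_t, \Z) \to \Lambda$ has finite cokernel, a condition independent of $t$.

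Fix an ample class on $X$. Let $\Sigma_\sB \subset \sT$ be the set of points such that $a$ is smooth over their $\sB$-orbit, with connected and pairwise isomorphic polarised fibres. It is constructible by Lemma \ref{lemmaconstructible}. By Proposition \ref{propositionfibre}, for very general $t$ one of the sets $\Sigma_\sB \cap \sT_t$ is dense in $\sT_t$. Hence one of the sets $\Sigma_\sB$ is dense in $\sT$. For this choice of $\sB$, the proper morphism
$$
\psi: X^0 \to \sT \to \sT/\sB
$$
defines an almost holomorphic fibration on $X$.

A general fibre $G$ of $\psi$ is smooth over an orbit of $B = \sB_t$, with pairwise isomorphic fibres. By the theorem of Fischer and Grauert \cite{FG65} it is a fibre bundle. The cover $p^{-1}(G) \to G$ is pulled back from the cover $\tilde B \to B$ defined by $H_1(B, \Z) \to \Lambda$, which has finitely many components. Since $\Lambda$ is infinite, $B$ has positive dimension. $\square$

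\subsection{Proof of Theorem \ref{theoremminimal}}

We need the following well-known fact.

\begin{lemma} \label{lemmalifting}
Let $G$ be a projective manifold which is not uniruled, and let $G \to B$ be a fibre bundle with connected fibres over an abelian variety. Then every vector field on $B$ lifts to $G$.
\end{lemma}

\begin{proof}
Let $\Phi$ be a fibre and let $h$ be an ample class on $G$. Let $P \to B$ be the principal $\Aut(\Phi,h)$-bundle of isomorphisms from $\Phi$ to the fibres which preserve $h$. By the proof of Lemma \ref{lemmaconstructible}, both $P$ and $\Aut(\Phi,h)$ are quasi-projective. Since $\Phi$ is not uniruled, the identity component $T$ of $\Aut(\Phi,h)$ is an abelian variety. So $P$ is smooth and projective.

The group $T$ acts freely on each component of $P$, so it maps with finite kernel to the Albanese variety of that component \cite{Lie78}. Hence there is a holomorphic one-form on $P$ with values in $\Lie(T)$ which induces the Maurer--Cartan form on the orbits. Like all holomorphic one-forms on $P$, it is $T$-invariant. Averaging over the finite group $\Aut(\Phi,h)/T$, we obtain a holomorphic connection on $P$. It induces a connection on the associated bundle $G$, and we take horizontal lifts.
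\end{proof}

We keep the notation of \S\ref{subsectionmain}, and suppose that $X$ is not uniruled.

\smallskip
{\em Step 1. An action on an open set.} Consider the generic fibre of $\psi$. It is not uniruled, so the identity component of its automorphism group is an abelian variety. This group acts on the base of the bundle, hence maps to $\sB$. The map is surjective by Lemma \ref{lemmalifting}. By Poincar\'e's reducibility theorem it has a section up to isogeny. Thus $\sB$ acts, over $C^0$, on a dense Zariski open subset $X^1 \subset X$ which is a union of $\psi$-fibres, and
$$
a(b \cdot x) = a(x) + mb
$$
for some $m>0$.

\smallskip
{\em Step 2. The abelian scheme extends.} Choose a polarisation of $\sB$. Since the homology of $\sB$ is a primitive subsystem of $\VV$, we can also choose a level three structure. We obtain a morphism $f: X^0 \to \sM$ to a fine moduli space, which is a free quotient of the Siegel domain.

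The homology of $\sB$ extends to a local system on $X$. So near a point of $X \setminus X^0$ the map $f$ lifts to the Siegel domain, which we realise as a bounded convex domain. The lift extends by Riemann's theorem, and it stays inside the domain by the maximum principle. Thus $f$ extends to $X$.

Let $\pi: W \to X$ be the pull-back of the universal abelian scheme. Its points are the pairs $(b,x)$, where $b$ lies in the abelian variety with modulus $f(x)$. Note that the action of Step 1 preserves $f$.

The generic fibre of the torsor $\sT$ has finite order. So there is a rational map $\sT \dashrightarrow \sA$ which is equivariant up to multiplication by a positive integer. We compose $a$ with this map, and then with a projection $\sA \to \sB$ up to isogeny. The result is a rational section $\beta$ of $\pi$ such that
\begin{equation} \label{equationbeta}
\beta(b \cdot x) = \beta(x) + kb
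\end{equation}
for some $k>0$. Since $X$ is smooth and the fibres of $\pi$ contain no rational curve, $\beta$ is a morphism.

\smallskip
{\em Step 3. The finite cover.} The variety
$$
X^\dagger := \{ (b,x) \in W \ | \ kb = \beta(x) \}
$$
is a finite \'etale cover of $X$, possibly disconnected. Let $Z^1 \subset X^1$ be the zero scheme of $\beta$. By \eqref{equationbeta}, the map $(b,x) \mapsto (b, (-b) \cdot x)$ is an isomorphism
$$
X^\dagger \times_X X^1 \simeq W \times_X Z^1.
$$
In particular $Z^1$ is smooth. So each component of $X^\dagger$ is birational to an abelian scheme $W \times_X Z$, where $Z$ is a smooth projective model of a component of $Z^1$ which maps to $X$.

The fundamental group of a fibre of this abelian scheme acts on a fibre of $p$ by translations, through the image of $m H_1(\sB_t, \Z)$ in $\Lambda$. This image has finite index, so there are finitely many orbits.

\smallskip
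{\em Step 4. The minimal case.} Suppose now that $K_X$ is nef. It suffices to extend the action to all of $X$, since we can then take $X^1=X$ in Step 3. For a constant group this regularity is classical, cf. \cite{Han87}.

We have $K_W = \pi^*(K_X + f^* \lambda)$, where $\lambda$ is the determinant of the Hodge bundle. Since $\lambda$ is ample on $\sM$, the divisor $K_W$ is nef. By \cite[Cor.3.54]{KM98}, the birational map
$$
\sigma: W \dashrightarrow W, \qquad (b,x) \mapsto (b, b \cdot x)
$$
is therefore an isomorphism in codimension one.

Let $v$ be a holomorphic section of the Lie algebra of the universal abelian scheme over a small open set $\sM' \subset \sM$, and set $X' = f^{-1}(\sM')$. Then $v$ defines a vector field $\partial_v$ on $\pi^{-1}(X')$, tangent to the fibres of $\pi$. It also defines a fundamental vector field $\xi_v$ on $X' \cap X^1$. The field $\sigma_* \partial_v$ is holomorphic in codimension one, hence on all of $\pi^{-1}(X')$. Over $X^1$ we have
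$$
d\pi(\sigma_* \partial_v) = \pi^* \xi_v.
$$
Restricting to the zero section of $\pi$, we see that $\xi_v$ extends holomorphically to $X'$.

By continuity the fields $\xi_v$ commute and satisfy $df(\xi_v)=0$. The fibres of $f$ are compact, so these fields are complete. Their flows define a holomorphic action of the Lie algebra bundle on $X$ over $\sM$. The period lattices act trivially on $X^1$, hence on $X$. So the action extends to $X$, and \eqref{equationbeta} remains true by continuity. $\square$

\section{Proof of Theorem \ref{theoremexample}} \label{sectionexample}

Let $E = \C/\Lambda$ be an elliptic curve with $1 \in \Lambda$, and let $\nu: C \to E$ be a finite morphism from a smooth curve of genus at least two. Set $S = E \times C$. Let $L$ be the pull-back of the Poincar\'e bundle on $E \times E$ by $\mathrm{id} \times \nu$, and set
$$
X := \PP(\sO_S \oplus L).
$$

{\em The cover.} Choose a non-zero homomorphism $\chi: \pi_1(C) \to \Z \subset \Lambda$, and let $\tilde C$ be the universal cover of $C$. Let $\tilde S$ be the quotient of $\C \times \tilde C$ by the action
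$$
\gamma \cdot (z,c) = (z+\chi(\gamma), \gamma c)
$$
of $\pi_1(C)$. Reducing $z$ modulo $\Lambda$ makes $\tilde S$ a connected Galois cover of $S$ with group $\Lambda$. The second projection makes $\tilde S$ a principal $\C$-bundle over $C$. By GAGA this bundle is algebraic, so $\tilde S$ is quasi-projective.

We claim that $\tilde S$ is Stein. By Hodge theory there is a non-constant holomorphic function $g$ on $\tilde C$ such that $dg$ descends to $C$ and $g + \overline g$ has periods $\chi$. The function $\rho = |z-g-\overline g|^2$ descends to an exhaustion function on $\tilde S$. With $w=z-g$ we compute
$$
i \partial \overline \partial \rho = i\, dw \wedge d\overline w + i\, dg \wedge d\overline g.
$$
Let $u$ be a smooth function on $C$ which is strictly subharmonic near the zeros of $dg$. For small $\varepsilon>0$ the exhaustion $\rho + \varepsilon u$ is strictly plurisubharmonic, which proves the claim.

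Holomorphic line bundles on $\tilde S$ are therefore classified by $H^2(\tilde S, \Z) \simeq H^2(C, \Z)$. So the pull-back of $L$ to $\tilde S$ is isomorphic to the pull-back of a line bundle $M$ on $C$. It follows that
$$
U := X \times_S \tilde S \simeq \PP(\sO_C \oplus M) \times_C \tilde S
$$
is quasi-projective. It is a Galois cover of $X$ with group $\Lambda \simeq \Z^{\oplus 2}$.

\smallskip
{\em There is no bundle structure.} Suppose that a finite \'etale cover $X'$ of $X$ is a fibre bundle $X' \to A$ over an abelian variety of positive dimension. We allow the fibre to be disconnected, so this property passes to further finite \'etale covers. Since $\pi_1(X) = \pi_1(E) \times \pi_1(C)$, we can suppose that $X' = \PP(\sO \oplus L')$, where $L'$ is the pull-back of $L$ to a product $S' = E' \times C'$ of \'etale covers of $E$ and $C$.

The map $X' \to A$ factors through a submersion $S' \to A$. The surface $S'$ is not an \'etale cover of a torus, so $A$ is a curve. By the rigidity lemma the submersion has the form $(e,c) \mapsto \ell(e)+j(c)$, where $\ell$ is a homomorphism. The map $j: C' \to A$ is not \'etale, so $\ell$ is an isogeny. Thus a component $D$ of the fibre of $S' \to A$ over $0$ is an \'etale cover of $C'$. In particular it has genus at least two.

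For $e \in E'$, the translate $D+e$ is a component of the fibre over $\ell(e)$. By bilinearity of the Poincar\'e bundle, its inverse image in $X'$ is the ruled surface
$$
Y_e = \PP(\sO_D \oplus (L'|_D \otimes N_e)),
$$
where $e \mapsto N_e$ is the composition $E' \to E \simeq \mathrm{Pic}^0(E) \to \mathrm{Pic}^0(D)$. This homomorphism has finite kernel.

An isomorphism $Y_e \simeq Y_{e'}$ preserves the rulings. By the Krull--Schmidt theorem it forces
$$
L'|_D \otimes N_{e'} \simeq \tau^*(L'|_D \otimes N_e)^{\pm 1}
$$
for some $\tau$ in the finite group $\Aut(D)$. So the surfaces $Y_e$ fall into infinitely many isomorphism classes. But they are components of fibres of a fibre bundle with compact fibre, a contradiction. $\square$

\begin{remark} \label{remarknoconverse}
In this example the fibration $X \to C$ has the properties stated in Theorem \ref{theoremmain}. If we take $\chi=0$, we obtain the cover $X \times_E \C$, which has the same restriction as $U$ to every fibre of $X \to C$. However it is not quasi-projective. Otherwise Proposition \ref{propositionfibre} would show that $X \to E$ is a fibre bundle.
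\end{remark}

\end{document}
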